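\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,mathrsfs,a4wide,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddd}{\mathrm{d}}
\renewcommand{\MR}{\mathrm{MR}}
\newcommand{\UH}{\mathscr{L}_2(U,H)}
\newcommand{\nn}{|\!|\!|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

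\title[A short proof of the non-coercive LDP]{A short proof of the large deviation principle for non-coercive stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Theewis' small-noise large deviation principle (LDP) for non-coercive quasilinear stochastic evolution equations with critical nonlinearities. It rests on a single energy estimate, which compares two solutions with the same control and different noise intensities.

The skeleton equation is solved by letting the noise vanish, and compactness of the sublevel sets of the rate function is deduced from the lower bound by counting disjoint balls. The proof needs no fixed point argument, blow-up criterion, Yamada--Watanabe theorem or weak convergence criterion. It also dispenses with one of the two a priori estimates assumed in the original theorem, and it extends to vanishing drift perturbations.
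\end{abstract}

\maketitle

\section{Introduction}

Let $(V,H,V^*)$ be a Gelfand triple of Hilbert spaces and let $W$ be a $U$-cylindrical Brownian motion. This paper concerns the large deviations, as $\eps\downarrow0$, of the solutions to
\begin{equation}\label{eq:SPDE}
\ddd Y^\eps=-A(t,Y^\eps)\dd t+\sqrt{\eps}\,B(t,Y^\eps)\dd W,\qquad Y^\eps(0)=x.
\end{equation}
The rate function is expressed through the \emph{skeleton equation}
\begin{equation}\label{eq:skeleton}
u'=-A(t,u)+B(t,u)\psi,\qquad u(0)=x,
\end{equation}
where $\psi\in L^2(0,T;U)$. For coercive pairs $(A,B)$, LDPs were obtained in \cite{Liu,PSZZ,TV24}, among other works. Theewis \cite[Th.\ 2.8]{T25} removed coercivity and proved the LDP in $C([0,T];H)\cap L^2(0,T;V)$ from four hypotheses:
\begin{enumerate}[label=\textup{\roman*.}]
\item local Lipschitz bounds of critical type and a parabolic leading part;
\item global existence and uniqueness for \eqref{eq:SPDE};
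\item an a priori bound for \eqref{eq:skeleton};
\item an a priori bound in probability for a controlled version of \eqref{eq:SPDE}.
\end{enumerate}
Gradient noise is allowed, and the embedding $V\hookrightarrow H$ need not be compact.

The proof in \cite{T25} builds on that of Theewis and Veraar \cite{TV24}. It solves \eqref{eq:skeleton} by linear maximal regularity, a fixed point argument and a blow-up criterion. It then proves weak-to-strong continuity of the solution map $\psi\mapsto u^\psi$, using the approximation result \cite[Lem.\ 4.8]{TV24}, and an energy estimate for the controlled stochastic equation. The Yamada--Watanabe theorem and the weak convergence criterion of \cite{BD00,MSZ} finish the argument. The recent $L^p$-theory \cite{TV26a,TV26b} follows the same plan. It applies for $p>2$ and refers to \cite{T25,TV24} for the present case $p=2$.

Of these steps we keep only the energy estimate (Lemma \ref{lem:stability}). The others are replaced by three observations.
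\begin{itemize}
\item \emph{The stochastic equation already solves the skeleton equation.} Hypothesis ii and Girsanov's theorem provide controlled solutions for all small $\eps>0$. By the energy estimate they converge as $\eps\downarrow0$, and the limit solves \eqref{eq:skeleton}.
\item \emph{The lower bound gives compactness.} For a fixed small $\eps$, the law of $Y^\eps$ gives at least a fixed mass to every $\delta$-ball centred in $\{u^\psi:\|\psi\|_{L^2}\le K\}$. Only boundedly many of these balls can be disjoint, so this set is totally bounded. In particular, solutions with different controls are never compared by an estimate.
\item \emph{The upper bound needs no solution map.} Conditioning on an event, after a small regularization, is a Girsanov transformation. Under the new measure, $Y^\eps$ itself is a controlled solution.
\end{itemize}
Beyond elementary facts, we use only basic complex interpolation, It\^o's formula, Girsanov's theorem and martingale representation. Each is stated below. Hypothesis iv is not used.

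Several ideas are borrowed. The computations in Lemmas \ref{lem:coeff} and \ref{lem:stability} are condensed versions of those in \cite[Lem.\ 3.8, Prop.\ 4.12]{TV24} and \cite[Lem.\ 3.5, Prop.\ 4.4]{T25}. For $p>2$, it was shown in \cite{TV26a} that stopping arguments make hypothesis iv unnecessary. The lower bound is the classical change of measure \cite{FW}. The upper bound uses F\"ollmer's drift \cite{Fol}, in the way Lehec \cite{Leh} does in his treatment of the Bou\'e--Dupuis formula \cite{BD98}, together with the truncation of controls from \cite{BD00}. Exponential bounds have also been derived from uniform estimates on controlled processes in \cite{Sal,BFZ}, there through the variational formula. Counting disjoint shifted balls is a standard device for the Cameron--Martin ball of a Gaussian measure, see Kuelbs and Li \cite{KL}. We are not aware of an earlier use of the first two observations for skeleton equations of SPDEs.

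\section{Main result}\label{sec:main}

We fix $T>0$ and $x\in H$. The spaces $V$, $H$ and $U$ are real and separable, and $\nn\cdot\nn$ denotes the Hilbert--Schmidt norm on $\UH$. For $t\le T$, put
\[
\MR(0,t)\coloneqq C([0,t];H)\cap L^2(0,t;V),\qquad
|u|_t\coloneqq\|u\|_{C([0,t];H)}+\|u\|_{L^2(0,t;V)}.
\]
If $u\in\MR(0,T)$, then $t\mapsto|u|_t$ is continuous and non-decreasing, with $|u|_0=\|u(0)\|_H$.

Let $\|\cdot\|_\beta$ be the norm of the complex interpolation space $V_\beta\coloneqq[V^*,V]_\beta$. For $\alpha\in[0,\frac12]$, $\beta\in[\frac12,1]$, $v\in V$ and $y\in V_\alpha$, one has (see \cite[Ch.\ 4, Th.\ 5.1.2]{BL})
\begin{gather}
\|v\|_\beta\le C\|v\|_H^{2-2\beta}\|v\|_V^{2\beta-1},\qquad
|\langle y,v\rangle|\le C\|y\|_\alpha\|v\|_H^{2\alpha}\|v\|_V^{1-2\alpha},\label{eq:interp}\\
L^{2/(1+2\alpha)}(0,t;V_\alpha)\subset L^2(0,t;V^*)+L^1(0,t;H).\label{eq:sum}
\end{gather}

The structural conditions are those of \cite[Asm.\ 2.1]{T25}, restricted to $[0,T]$.

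\begin{assumption}\label{ass:structure}
For some $m\in\mathbb N$,
\[
A(t,v)=A_0(t,v)v-\sum_{i=1}^m\big(\hat F_i(t,v)+\hat f_i(t)\big),\qquad
B(t,v)=B_0(t,v)v+G(t,v)+g(t),
\]
with the following properties.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There are exponents $\alpha_i\in[0,\frac12]$, $\hat\beta_i\in(\frac12,1]$, $\hat\rho_i>0$, $\beta_i\in(\frac12,1)$ and $\rho_i\ge0$ with
\begin{equation}\label{eq:critical}
(1+\hat\rho_i)(2\hat\beta_i-1)\le1+2\alpha_i,\qquad(1+\rho_i)(2\beta_i-1)\le1.
\end{equation}
\item The maps $A_0\colon[0,T]\times H\to\mathscr L(V,V^*)$, $B_0\colon[0,T]\times H\to\mathscr L(V,\UH)$, $\hat F_i\colon[0,T]\times V\to V_{\alpha_i}$ and $G\colon[0,T]\times V\to\UH$ are Borel. Moreover, $\hat f_i\in L^{2/(1+2\alpha_i)}(0,T;V_{\alpha_i})$ and $g\in L^2(0,T;\UH)$.
\item For each $n>0$ there are $\theta_n,C_n>0$ such that, whenever $t\in[0,T]$, $u,v,w\in V$ and $\|u\|_H,\|v\|_H\le n$,
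\begin{gather*}
\langle A_0(t,u)w,w\rangle-\tfrac12\nn B_0(t,u)w\nn^2\ge\theta_n\|w\|_V^2-C_n\|w\|_H^2,\\
\|A_0(t,u)w\|_{V^*}+\nn B_0(t,u)w\nn\le C_n\|w\|_V,\\
\|(A_0(t,u)-A_0(t,v))w\|_{V^*}+\nn(B_0(t,u)-B_0(t,v))w\nn\le C_n\|u-v\|_H\|w\|_V,\\
\|\hat F_i(t,u)\|_{\alpha_i}\le C_n\big(1+\|u\|_{\hat\beta_i}^{\hat\rho_i+1}\big),\qquad
\nn G(t,u)\nn\le C_n\textstyle\sum_i\big(1+\|u\|_{\beta_i}^{\rho_i+1}\big),\\
\|\hat F_i(t,u)-\hat F_i(t,v)\|_{\alpha_i}\le C_n\big(1+\|u\|_{\hat\beta_i}^{\hat\rho_i}+\|v\|_{\hat\beta_i}^{\hat\rho_i}\big)\|u-v\|_{\hat\beta_i},\\
\nn G(t,u)-G(t,v)\nn\le C_n\textstyle\sum_i\big(1+\|u\|_{\beta_i}^{\rho_i}+\|v\|_{\beta_i}^{\rho_i}\big)\|u-v\|_{\beta_i}.
\end{gather*}
\end{enumerate}
\end{assumption}

From now on we mostly omit the time argument of the coefficients. A \emph{stochastic basis} is a filtered probability space $(\Omega,\F,(\F_t),\P)$ together with a $U$-cylindrical Brownian motion $W$. Filtrations satisfy the usual conditions, which can always be arranged by augmentation. For $K>0$, let $S_K$ be the closed ball of radius $K$ about $0$ in $L^2(0,T;U)$. Let $\A_K$ be the set of predictable processes $\Psi$ with $\Psi\in S_K$ a.s.

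\begin{definition}\label{def:sol}
Let $\eps\ge0$ and $\Psi\in\A_K$. An \emph{$(\eps,\Psi)$-solution} is an adapted process $X$ such that a.s.\ $X\in\MR(0,T)$ and, in $V^*$,
\begin{equation}\label{eq:controlled}
X(t)=x+\int_0^t\big(-A(X)+B(X)\Psi\big)\dd s+\sqrt\eps\int_0^tB(X)\dd W,\qquad t\in[0,T].
\end{equation}
A \emph{strong solution} to \eqref{eq:SPDE} is an $(\eps,0)$-solution. A \emph{strong solution} to \eqref{eq:skeleton} is a deterministic $(0,\psi)$-solution. Solutions on shorter intervals are defined in the same way.
\end{definition}

Inside the coefficients, $X$ is identified with the progressively measurable $V$-valued process $X\one_{\{X\in V\}}$. The integrability conditions listed in \cite[Def.\ 2.5]{T25} hold automatically by Lemma \ref{lem:coeff}, so the two notions of strong solution agree.

\begin{assumption}\label{ass:global}
There is an $\eps_0\in(0,1]$ such that the following hold.
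\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{it:I} On every stochastic basis and for every $\eps\in(0,\eps_0)$, equation \eqref{eq:SPDE} has a unique strong solution $Y^\eps$.
\item\label{it:II} For every $K>0$ there is a finite $N_K\ge\|x\|_H$ such that $|u|_t\le N_K$ whenever $t\in(0,T]$, $\psi\in S_K$ and $u$ is a strong solution to \eqref{eq:skeleton} on $[0,t]$.
\end{enumerate}
\end{assumption}

\begin{theorem}[LDP]\label{th:main}
Let Assumptions \ref{ass:structure} and \ref{ass:global} hold. Then \eqref{eq:skeleton} has a unique strong solution $u^\psi$ on $[0,T]$ for each $\psi\in L^2(0,T;U)$. Moreover, $(Y^\eps)$ satisfies the LDP on $\MR(0,T)$ with rate function
\[
I(z)=\tfrac12\inf\big\{\|\psi\|_{L^2(0,T;U)}^2:u^\psi=z\big\},\qquad\inf\varnothing=\infty.
\]
That is, $I$ has compact sublevel sets, and for all open $O$ and closed $F$ in $\MR(0,T)$,
\[
\liminf_{\eps\downarrow0}\eps\log\P(Y^\eps\in O)\ge-\inf_OI,\qquad
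\limsup_{\eps\downarrow0}\eps\log\P(Y^\eps\in F)\le-\inf_FI.
\]
\end{theorem}

\begin{remark}
Theorem \ref{th:main} contains \cite[Th.\ 2.8]{T25}. Indeed, parts (I) and (II) of \cite[Asm.\ 2.6]{T25} give Assumption \ref{ass:global} for every $T$, with $N_K=C_x(T,K)\vee\|x\|_H$ in the notation used there. Decreasing $\eps_0$ does not affect the LDP. Part (III) of that assumption is hypothesis iv of the Introduction, which we have dropped.
\end{remark}

\section{The skeleton equation as a vanishing-noise limit}\label{sec:skeleton}

In this section and the next, Assumptions \ref{ass:structure} and \ref{ass:global} are in force. Constants $C$ may depend on $T$, on the data in these assumptions, and on the parameters $n$ and $K$. They never depend on $\eps$, on the control or on the stochastic basis.

\subsection{The energy estimate}

The first lemma collects everything we need from Assumption \ref{ass:structure}.

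\begin{lemma}\label{lem:coeff}
For each $n>0$ there are $\theta,C>0$ with the following property. If $u,v\in V$ and $\|u\|_H,\|v\|_H\le n$, then, with $w\coloneqq u-v$ and $L\coloneqq1+\|u\|_V+\|v\|_V$, we have on $[0,T]$
\begin{gather}
\langle A(u)-A(v),w\rangle\ge\theta\|w\|_V^2-CL^2\|w\|_H^2,\label{eq:mono}\\
L^{-1}\|A(u)-A(v)\|_{V^*}+\nn B(u)-B(v)\nn\le C\big(L\|w\|_H+\|w\|_V\big).\label{eq:lip}
\end{gather}
The maps $A\colon\MR(0,t)\to L^1(0,t;V^*)$ and $B\colon\MR(0,t)\to L^2(0,t;\UH)$ are bounded and Lipschitz on balls, uniformly in $t\le T$. The first takes values in $L^2(0,t;V^*)+L^1(0,t;H)$.
\end{lemma}

\begin{proof}
Put $a\coloneqq L\|w\|_H$ and $b\coloneqq\|w\|_V$. In the decomposition
\[
A_0(u)u-A_0(v)v=A_0(u)w+(A_0(u)-A_0(v))v,
\]
the two terms have norms at most $Cb$ and $Ca$. The same holds for $B_0$. So the leading parts satisfy \eqref{eq:lip}, and $A_0$ contributes at least $\theta_nb^2-Ca^2-Cab$ to the left side of \eqref{eq:mono}.

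Fix $i$, drop it from the notation, and let $s\coloneqq2\hat\beta-1\in(0,1]$. By \eqref{eq:interp}, we have $\|u\|_{\hat\beta},\|v\|_{\hat\beta}\le CL^s$ and $\|w\|_{\hat\beta}\le CL^{s-1}a^{1-s}b^s$. Hence \eqref{eq:critical} gives
\[
\|\hat F(u)-\hat F(v)\|_\alpha\le CL^{(1+\hat\rho)s-1}a^{1-s}b^s\le CL^{2\alpha}a^{1-s}b^s\le CL^{2\alpha}(a+b).
\]
The same computation with $\alpha=0$ applies to each summand in the Lipschitz bound for $G$. Since $2\alpha\le1$, this proves \eqref{eq:lip}. The second inequality in \eqref{eq:interp} also yields
\[
|\langle\hat F(u)-\hat F(v),w\rangle|\le Ca^\gamma b^{2-\gamma},\qquad\gamma\coloneqq1+2\alpha-s.
\]
Here $0<\hat\rho s\le\gamma<2$, so \eqref{eq:mono} follows from Young's inequality, with $\theta=\theta_n/2$.

Next, the growth bound on $\hat F$, \eqref{eq:interp} and \eqref{eq:critical} give
\begin{equation}\label{eq:growth}
\|\hat F(u)\|_\alpha\le C(1+\|u\|_V)^{1+2\alpha}.
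\end{equation}
With \eqref{eq:sum}, this proves the last assertion. Finally, for paths with $|u|_t,|v|_t\le n$ we have $\|L\|_{L^2(0,t)}\le\sqrt T+2n$ and $\|a+b\|_{L^2(0,t)}\le C|u-v|_t$. Thus \eqref{eq:lip} gives the Lipschitz property. Boundedness follows because $A(0)\in L^1(0,T;V^*)$ and $B(0)\in L^2(0,T;\UH)$.
\end{proof}

We use It\^o's formula in the following form, see \cite{Par} and \cite[(A.4)]{TV24}. Suppose that $w=\int_0^\cdot f\dd s+\int_0^\cdot\Phi\dd W$ with $f,\Phi$ progressively measurable. If a.s.\ $w\in\MR(0,T)$, $f\in L^2(0,T;V^*)+L^1(0,T;H)$ and $\Phi\in L^2(0,T;\UH)$, then
\begin{equation}\label{eq:ito}
\|w(t)\|_H^2=2\int_0^t\langle f,w\rangle\dd s+\int_0^t\nn\Phi\nn^2\dd s+2\int_0^t(w,\Phi\dd W)_H.
\end{equation}

\begin{lemma}[Energy estimate]\label{lem:stability}
Let $\Psi\in\A_K$ and $0\le\eps'\le\eps\le1$. Let $X$ be an $(\eps,\Psi)$-solution and $X'$ an $(\eps',\Psi)$-solution. If $\tau\le T$ is a stopping time with $|X|_\tau,|X'|_\tau\le n$ a.s., then
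\[
\E|X-X'|_\tau^2\le C\sqrt\eps.
\]
\end{lemma}

\begin{proof}
Put $w\coloneqq X-X'$, $L\coloneqq1+\|X\|_V+\|X'\|_V$, $\Phi\coloneqq\sqrt\eps B(X)-\sqrt{\eps'}B(X')$ and
\[
R\coloneqq\int_0^\tau\nn\Phi\nn^2\dd s+2\sup_{t\le\tau}\Big|\int_0^t(w,\Phi\dd W)_H\Big|.
\]
By Lemma \ref{lem:coeff}, the first term is at most $C\eps$. Since $\|w\|_H\le2n$ on $[0,\tau]$, Doob's inequality gives $\E R\le C\sqrt\eps$. On $[0,\tau]$, \eqref{eq:lip} and Young's inequality give
\[
2\big|\big((B(X)-B(X'))\Psi,w\big)_H\big|\le\theta\|w\|_V^2+C(L^2+\|\Psi\|_U^2)\|w\|_H^2.
\]
Inserting this and \eqref{eq:mono} into \eqref{eq:ito}, we obtain for $t\le\tau$
\[
\|w(t)\|_H^2+\theta\int_0^t\|w\|_V^2\dd s\le R+C\int_0^t(L^2+\|\Psi\|_U^2)\|w\|_H^2\dd s.
\]
Now $\int_0^\tau(L^2+\|\Psi\|_U^2)\dd s\le(\sqrt T+2n)^2+K^2$. Gr\"onwall's inequality, applied to each path, therefore gives $|w|_\tau^2\le CR$.
\end{proof}

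\subsection{Existence and approximation}

We recall Girsanov's theorem \cite[Th.\ 10.14]{DZ}. For $\eps>0$ and a predictable $\Psi$ with paths in $L^2(0,T;U)$, extended by zero after $T$, set
\begin{equation}\label{eq:girsanov}
\frac{\ddd\Q^{\eps,\Psi}}{\ddd\P}\coloneqq\exp\Big(\frac1{\sqrt\eps}\int_0^T(\Psi,\ddd W)_U-\frac1{2\eps}\|\Psi\|_{L^2}^2\Big),\qquad
W^{\eps,\Psi}\coloneqq W-\frac1{\sqrt\eps}\int_0^\cdot\Psi\dd s.
\end{equation}
Suppose that this density has mean one, as it does for $\Psi\in\A_K$. Then $\Q^{\eps,\Psi}$ is a probability measure equivalent to $\P$, under which $W^{\eps,\Psi}$ is a cylindrical Brownian motion. Stochastic integrals transform by $\sqrt\eps\int\Phi\dd W=\sqrt\eps\int\Phi\dd W^{\eps,\Psi}+\int\Phi\Psi\dd s$. For $\Psi\in\A_K$ and $\eps\in(0,\eps_0)$, this has two consequences.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{it:G1} On every stochastic basis there is an $(\eps,\Psi)$-solution. It is the solution to \eqref{eq:SPDE} that \ref{it:I} provides on the basis $(\Q^{\eps,-\Psi},W^{\eps,-\Psi})$.
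\item\label{it:G2} The process $Y^\eps$ is an $(\eps,\Psi)$-solution on the basis $(\Q^{\eps,\Psi},W^{\eps,\Psi})$.
\end{enumerate}

\begin{proposition}\label{prop:skeleton}
For each $\psi\in L^2(0,T;U)$, equation \eqref{eq:skeleton} has a unique strong solution $u^\psi$ on $[0,T]$. For each $K>0$ there is a constant $c_K$ such that, on every stochastic basis,
\begin{equation}\label{eq:approx}
\P\big(|X-u^\Psi|_T\ge\delta\big)\le c_K\delta^{-2}\sqrt\eps
\end{equation}
whenever $\Psi\in\A_K$, $\eps\in(0,\eps_0)$, $\delta\in(0,1]$ and $X$ is an $(\eps,\Psi)$-solution. Here $u^\Psi(\omega)\coloneqq u^{\Psi(\omega)}$.
\end{proposition}

\begin{proof}
Uniqueness is Lemma \ref{lem:stability} with $\eps=\eps'=0$ and $\tau=T$.

For existence, let $\Psi\in\A_K$, $N\coloneqq N_K$ and $\eps_k\coloneqq2^{-k}\eps_0$ for $k\ge1$. By \ref{it:G1}, we can choose $(\eps_k,\Psi)$-solutions $X_k$. Define $M_k\coloneqq\sqrt{\eps_k}\int_0^\cdot B(X_k)\dd W$ and
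\[
\tau_k\coloneqq\inf\{t:|X_k|_t\ge N+3\}\wedge T,\qquad
d_k\coloneqq|X_{k+1}-X_k|_{\tau_k\wedge\tau_{k+1}}+\sup_{t\le\tau_k}\|M_k(t)\|_{V^*}.
\]
Lemmas \ref{lem:coeff} and \ref{lem:stability} and Doob's inequality give $\E d_k\le C\eps_k^{1/4}$. Hence $\sum_kd_k<\infty$ a.s.

Fix an $\omega$ for which this series converges, $\Psi(\omega)\in S_K$, and every $X_k$ lies in $\MR(0,T)$ and satisfies its equation. Choose $j$ with $\sum_{k\ge j}d_k<1$, and put
\[
\sigma\coloneqq\inf\{t:|X_j|_t\ge N+2\}\wedge T.
\]
Then $0<\sigma\le\tau_j$. We claim that $\tau_k\ge\sigma$ for all $k\ge j$. Otherwise, let $k>j$ be the first index with $\tau_k<\sigma$. Then $\tau_k\le\tau_i$ for $j\le i\le k$, which leads to the contradiction
\[
N+3=|X_k|_{\tau_k}\le|X_j|_\sigma+\sum_{i=j}^{k-1}d_i<N+3.
\]
It follows that $X_k$ converges in $\MR(0,\sigma)$ to some $u$ with $|u-X_j|_\sigma<1$, and that $M_k\to0$ uniformly on $[0,\sigma]$. By Lemma \ref{lem:coeff}, we may pass to the limit in \eqref{eq:controlled}. So $u$ is a strong solution to \eqref{eq:skeleton} on $[0,\sigma]$ with $\psi=\Psi(\omega)$. Now \ref{it:II} gives $|u|_\sigma\le N$. Hence $|X_j|_\sigma<N+1$, which forces $\sigma=T$.

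Taking $\Psi$ deterministic, we obtain existence. For general $\Psi\in\A_K$, we have shown that $X_k\to u^\Psi$ in $\MR(0,T)$ a.s. Thus $u^\Psi$ is adapted, and so it is a $(0,\Psi)$-solution.

To prove \eqref{eq:approx}, let $\tau\coloneqq\inf\{t:|X-u^\Psi|_t\ge\delta\}\wedge T$. Then $|u^\Psi|_\tau\le N$ and $|X|_\tau\le N+1$. On the event in \eqref{eq:approx} we have $|X-u^\Psi|_\tau=\delta$. The estimate now follows from Chebyshev's inequality and Lemma \ref{lem:stability} with $\eps'=0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

By \ref{it:I}, equation \eqref{eq:SPDE} has a solution adapted to the augmented filtration of $W$. This process is also a solution for the given filtration, so it equals $Y^\eps$ a.s. We may therefore assume that $(\F_t)$ is the augmented filtration of $W$.

The martingale representation theorem then says that every $Z\in L^2(\Omega,\F_T)$ has the form $\E Z+\int_0^T(h,\ddd W)_U$, with $h$ predictable and $\E\|h\|_{L^2}^2<\infty$. See \cite[Ch.\ V, \S3]{RY} for $\dim U<\infty$. The general case follows by conditioning on finitely many coordinates of $W$ and using It\^o's isometry.

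The next lemma converts estimates under the measures \eqref{eq:girsanov} into exponential estimates under $\P$. It does not involve the equation.

\begin{lemma}\label{lem:tilt}
Let $E\in\F_T$ and $\eps,K>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:low} If $\Q^{\eps,\psi}(E)\ge\frac12$ for some $\psi\in S_K$, then $\P(E)\ge\frac14\exp\big(-\frac{K^2}{2\eps}-\frac{2K}{\sqrt\eps}\big)$.
\item\label{it:up} If $\Q^{\eps,\Psi}(E)\le q$ for all $\Psi\in\A_K$, then $\P(E)\le\exp\big(-(1-q)\frac{K^2}{2\eps}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts use the following form of \eqref{eq:girsanov}:
\begin{equation}\label{eq:logdensity}
\log\frac{\ddd\Q^{\eps,\Psi}}{\ddd\P}=\frac{\xi}{\sqrt\eps}+\frac{\|\Psi\|_{L^2}^2}{2\eps},\qquad
\xi\coloneqq\int_0^T(\Psi,\ddd W^{\eps,\Psi})_U.
\end{equation}

\ref{it:low}: Take $\Psi=\psi$. Under $\Q^{\eps,\psi}$, the second moment of $\xi$ is at most $K^2$. Hence $E\cap\{\xi\le2K\}$ has $\Q^{\eps,\psi}$-probability at least $\frac12-\frac14$. On this event, \eqref{eq:logdensity} gives $\ddd\P/\ddd\Q^{\eps,\psi}\ge\exp(-\frac{K^2}{2\eps}-\frac{2K}{\sqrt\eps})$.

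\ref{it:up}: We may assume that $p\coloneqq\P(E)>0$. For $\lambda\in(0,1)$, let
\[
Z\coloneqq\lambda+(1-\lambda)p^{-1}\one_E,\qquad\ddd\Q\coloneqq Z\dd\P.
\]
Then $\E Z=1$, $\lambda\le Z\le1/p$ and $\Q(E)\ge1-\lambda$. Write $Z_t\coloneqq\E[Z\,|\,\F_t]=1+\int_0^t(h,\ddd W)_U$ and put $\Psi(t)\coloneqq\sqrt\eps\,h(t)/Z_t$. Then $\ddd Z_t=\eps^{-1/2}Z_t(\Psi,\ddd W)_U$, so $\Q=\Q^{\eps,\Psi}$. The bounds on $Z$ show that $\E_\Q\|\Psi\|_{L^2}^2<\infty$, and hence $\E_\Q\xi=0$. Taking $\Q$-expectations in \eqref{eq:logdensity} gives
\[
\E_\Q\|\Psi\|_{L^2}^2=2\eps\,\E_\Q\log Z\le-2\eps\log p.
\]
The truncated control $\Psi_K(t)\coloneqq\Psi(t)\one_{\{\|\Psi\|_{L^2(0,t;U)}\le K\}}$ belongs to $\A_K$. On the event $\{\Psi\in S_K\}$ it coincides with $\Psi$, so the densities of $\Q^{\eps,\Psi_K}$ and $\Q$ agree a.s.\ on that event. By Markov's inequality,
\[
q\ge\Q^{\eps,\Psi_K}(E)\ge\Q(E)-\Q(\Psi\notin S_K)\ge1-\lambda+2\eps K^{-2}\log p.
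\]
Let $\lambda\downarrow0$ and rearrange.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:main}}]
The assertion about \eqref{eq:skeleton} is part of Proposition \ref{prop:skeleton}. By \ref{it:G2}, the same proposition gives
\begin{equation}\label{eq:key}
\sup_{\Psi\in\A_K}\Q^{\eps,\Psi}\big(|Y^\eps-u^\Psi|_T\ge\delta\big)\le c_K\delta^{-2}\sqrt\eps\eqqcolon q_\eps
\end{equation}
for $K>0$, $\delta\in(0,1]$ and $\eps\in(0,\eps_0)$. For fixed $K$ and $\delta$, we have $q_\eps\to0$. Put $\K_K\coloneqq\{u^\psi:\psi\in S_K\}$, so that
\begin{equation}\label{eq:levels}
\{I<K^2/2\}\subset\K_K\subset\{I\le K^2/2\}.
\end{equation}

\emph{Step 1: the lower bound.} As soon as $q_\eps\le\frac12$, \eqref{eq:key} and Lemma \ref{lem:tilt}\ref{it:low} give
\begin{equation}\label{eq:ball}
\P(|Y^\eps-z|_T<\delta)\ge p_\eps\coloneqq\frac14\exp\Big(-\frac{K^2}{2\eps}-\frac{2K}{\sqrt\eps}\Big)\qquad\text{for all }z\in\K_K.
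\end{equation}
Let $O$ be open and $K^2/2>\inf_OI$. By \eqref{eq:levels}, $O$ contains a ball centred at a point of $\K_K$. Hence $\liminf_{\eps\downarrow0}\eps\log\P(Y^\eps\in O)\ge-K^2/2$. Let $K^2/2\downarrow\inf_OI$.

\emph{Step 2: compactness.} Given $K$ and $\delta$, fix one $\eps$ for which \eqref{eq:ball} holds. If $z_1,\dots,z_\ell\in\K_K$ have mutual distances at least $2\delta$, then the events $\{|Y^\eps-z_i|_T<\delta\}$ are disjoint. Thus $\ell\le1/p_\eps$, and so $\K_K$ is totally bounded.

To see that $\K_K$ is closed, let $\psi_k\in S_K$ and suppose that $u^{\psi_k}\to z$ in $\MR(0,T)$. Along a subsequence, $\psi_k$ converges weakly to some $\psi\in S_K$. We have
\[
u^{\psi_k}(t)=x-\int_0^tA(u^{\psi_k})\dd s+\int_0^t\big(B(u^{\psi_k})-B(z)\big)\psi_k\dd s+\int_0^tB(z)\psi_k\dd s.
\]
By Lemma \ref{lem:coeff}, the first integral tends to $\int_0^tA(z)\dd s$ in $V^*$ and the second tends to $0$ in $H$. The third is a bounded linear function of $\psi_k$, so it tends to $\int_0^tB(z)\psi\dd s$ weakly in $H$. Hence $z=u^\psi\in\K_K$.

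Thus $\K_K$ is compact. By \eqref{eq:levels}, so is $\{I\le r\}=\bigcap_{K^2>2r}\K_K$ for every $r\ge0$.

\emph{Step 3: the upper bound.} Let $F$ be closed. We may assume that $\inf_FI>0$. Take $K>0$ with $K^2/2<\inf_FI$. Then $F$ is disjoint from the compact set $\K_K$, so their distance is at least some $\delta\in(0,1]$. For $\Psi\in\A_K$ we have $u^\Psi\in\K_K$ a.s., and therefore $\Q^{\eps,\Psi}(Y^\eps\in F)\le q_\eps$ by \eqref{eq:key}. Lemma \ref{lem:tilt}\ref{it:up} yields
\[
\eps\log\P(Y^\eps\in F)\le-(1-q_\eps)K^2/2.
\]
Let $\eps\downarrow0$ and then $K^2/2\uparrow\inf_FI$.
\end{proof}

\begin{remark}
Step 2 recovers the weak-to-strong continuity proved in \cite[Prop.\ 4.3]{T25}. If $\psi_k\to\psi$ weakly, then $(u^{\psi_k})$ lies in a compact set $\K_K$, and each of its limit points equals $u^\psi$.
\end{remark}

\section{The perturbed LDP}\label{sec:perturbed}

To accommodate It\^o--Stratonovich corrections, \cite[Th.\ 5.3]{T25} treats the equation
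\begin{equation}\label{eq:perturbed}
\ddd\tilde Y^\eps=\big(-A(t,\tilde Y^\eps)+\eta(\eps)\tilde A(t,\tilde Y^\eps)\big)\dd t+\sqrt\eps\,B(t,\tilde Y^\eps)\dd W,\qquad\tilde Y^\eps(0)=x.
\end{equation}
The argument above gives this result too, again without a bound for the controlled equation.

\begin{assumption}\label{ass:perturbed}
We have $\eta(\eps)\to0$ as $\eps\downarrow0$, and $\tilde A=A_1+\sum_{i=1}^m\tilde F_i$ for Borel maps $A_1\colon[0,T]\times V\to V^*$ and $\tilde F_i\colon[0,T]\times V\to V_{\alpha_i}$. For $t\in[0,T]$ and $v\in V$ with $\|v\|_H\le n$,
\[
\|A_1(t,v)\|_{V^*}\le C_n\|v\|_V,\qquad\|\tilde F_i(t,v)\|_{\alpha_i}\le C_n\big(1+\|v\|_{\hat\beta_i}^{\hat\rho_i+1}\big).
\]
\end{assumption}

\begin{theorem}[Perturbed LDP]
Let Assumptions \ref{ass:structure} and \ref{ass:perturbed} hold, and let Assumption \ref{ass:global} hold with \eqref{eq:perturbed} in place of \eqref{eq:SPDE}. Then the conclusions of Theorem \ref{th:main} hold for $(\tilde Y^\eps)$, with the same skeleton equation and the same rate function.
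\end{theorem}

\begin{proof}
Put $\eta(0)\coloneqq0$ and $r(\eps)\coloneqq\sqrt\eps+|\eta(\eps)|$, and add $\eta(\eps)\tilde A(X)$ to the drift in \eqref{eq:controlled}. This leaves the skeleton equation unchanged, and \ref{it:G1} and \ref{it:G2} hold for \eqref{eq:perturbed}. Each $\tilde F_i$ satisfies \eqref{eq:growth}. Hence $\tilde A$ maps $\MR(0,T)$ into $L^2(0,T;V^*)+L^1(0,T;H)$, and by \eqref{eq:interp},
\begin{equation}\label{eq:tildeA}
\|\tilde A(v)\|_{V^*}+|\langle\tilde A(v),w\rangle|\le C(1+\|v\|_V+\|w\|_V)^2\qquad\text{if }\|v\|_H,\|w\|_H\le2n.
\end{equation}

In the proof of Lemma \ref{lem:stability}, It\^o's formula gains the term $2\int_0^t\langle\eta(\eps)\tilde A(X)-\eta(\eps')\tilde A(X'),w\rangle\dd s$. By \eqref{eq:tildeA}, this is at most $C(|\eta(\eps)|+|\eta(\eps')|)$ for $t\le\tau$. Adding this bound to $R$, we obtain $\E|X-X'|_\tau^2\le C(r(\eps)+r(\eps'))$.

In the proof of Proposition \ref{prop:skeleton}, choose a decreasing sequence $\eps_k\in(0,\eps_0)$ with $r(\eps_k)\le4^{-k}$, and add $\eta(\eps_k)\int_0^\cdot\tilde A(X_k)\dd s$ to $M_k$. The new energy estimate and \eqref{eq:tildeA} give $\E d_k\le C2^{-k}$. The rest of that proof is unchanged, and yields \eqref{eq:approx} with $r(\eps)$ in place of $\sqrt\eps$.

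So \eqref{eq:key} holds for $\tilde Y^\eps$ with $q_\eps=c_K\delta^{-2}r(\eps)$. Since $q_\eps\to0$, Section \ref{sec:proof} applies as it stands.
\end{proof}

\end{document}
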